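\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tp}{\intercal}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Optimal Estimation of the Best Kronecker Product Approximation to an Arbitrary Covariance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the quasi-maximum likelihood estimator (QMLE) of a Kronecker product model of dimension $n=n_1\times\cdots\times n_v$ when the true covariance matrix is arbitrary. Nothing is assumed about its condition number, its distance from the model, or the curvature of the likelihood. For $T$ independent observations with bounded kurtosis, the Kullback--Leibler loss per variable of the QMLE exceeds that of the best Kronecker product by $O_p(\sum_jn_j/T)$, up to logarithmic factors. If $v$ is bounded and slightly more than four moments are controlled, the logarithms disappear and the QMLE is minimax rate optimal. If the $n_j$ are bounded, the excess loss is $O_p(\sqrt{\log n}/T)$ whenever $\log n\log\log n=o(T)$. An identification condition improves this to the optimal $O_p(1/T)$. We also treat dependent data, estimated variances and asymptotic normality. The main tool is a localisation inequality for empirical processes indexed by a group of unitary matrices.

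\begin{description}
\item[Keywords:] Kronecker product; misspecification; oracle inequality; minimax rate; heavy tails.
\item[JEL classification] C13; C55; C58.
\end{description}
\end{abstract}

\section{Introduction}

A Kronecker product model describes an $n\times n$ covariance matrix by a member of
\begin{equation}
\cK:=\{K_1\otimes\cdots\otimes K_v:\ K_j\text{ is }n_j\times n_j\text{, symmetric and positive definite}\},
\end{equation}
where $n=n_1\cdots n_v$ and $n_j\ge2$. With bounded $n_j$ it has $O(\log n)$ parameters. So small a model will seldom be true. \citet{hlt}, HLT in what follows, recommend it as an approximation, whose bias is accepted in return for a small variance.

That recommendation rests on the premise that the variance stays small when the model is false. HLT support it only for $n/T\to0$. Their error bound for the pseudo-true parameter is at best $\sqrt{n/T}$, and their central limit theorems need $n^4/T\to0$. They conjecture that the right rate is $\sqrt{\log n/T}$. Later work has reached $n\gg T$ for the likelihood estimator by assuming that the model is true and the data are Gaussian. Under general misspecification, even its consistency in high dimensions has been an open question \citep{masak}.

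We prove the premise for every positive definite covariance matrix $\Sigma$. Let $L$ be the Kullback--Leibler loss per variable, defined in (\ref{eq loss}), and let $\hat K$ be the QMLE. Suppose that the observations are independent, and that their standardised linear combinations have bounded moments of some order $q>4$. Our main theorem gives
\begin{equation}\label{eq intro}
L(\Sigma,\hat K)\le\min_{K^*\in\cK}L(\Sigma,K^*)+O_p\left(\frac{(n_1+\cdots+n_v)\log(ev)}{T}\right)
\end{equation}
whenever the last fraction tends to zero. For $q=4$ there is one more logarithm. For bounded $v$ no estimator has a better rate. The numerator involves $\sum_jn_j$, although the model has about $\sum_jn_j^2/2$ parameters.

In the setting of HLT, where the $n_j$ are bounded, the theorem allows $n$ to be almost exponential in $T$. A second bound then reduces the remainder to $O_p(\sqrt{\log n}/T)$, which is below the $\log n/T$ suggested by counting parameters. If the best approximation is well identified, the estimation error is $O_p(T^{-1/2})$, with no dependence on $n$.

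Our notion of best approximation differs from that of HLT, who project $\log\Sigma$ by least squares. Some change is unavoidable. We show that their target has no uniformly consistent estimator when $T\le n^{1-\varepsilon}$.

Three things make (\ref{eq intro}) difficult. The parameter space is not compact. The population Hessian can be arbitrarily close to singular, so $\hat K$ cannot be confined to a region where a Taylor expansion is accurate. Finally, with heavy tails the sample variance can be far too large in some directions. We therefore use only lower bounds on sample variances. By themselves these give the square root of the rate in (\ref{eq intro}). To obtain the full rate we pass, by a Fourier transform, to Kronecker products of unitary matrices. These form a group, and multiplying independent copies amplifies a deviation near the identity until it can be compared with a global bound. This is Lemma \ref{lem local}, which we have not seen elsewhere.

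\subsection{Literature Review}

For a correctly specified model, \citet{lintontang} show that an estimator based on partial traces is consistent when $\log^3n/T\to0$; see also \citet{mccormack}. For independent Gaussian data with $\Sigma\in\cK$, \citet{forw} bound the squared error of the maximum likelihood estimator by $v\max_jn_j^2/(nT)$ in our normalisation, without any condition number. \citet{hecheng} reduce the required sample size to $nT\ge Cv^2\max_jn_j^2$. Those rates are faster than ours, and we do not supersede them within their model. Theorem \ref{thm lower} shows that they cannot hold under moment conditions alone, even when $\Sigma\in\cK$.

Under misspecification, the theory for fixed $n$ is covered by \citet{white}. \citet{hoff} make the pseudo-true matrix the basis of their Kronecker-core decomposition. For $v=2$ and $T$ proportional to $n$, \citet{sunghoff} prove convergence for Gaussian data whose core is a low-rank perturbation of a multiple of the identity. In the same regime, \citet{masak} need consistency under general alternatives to analyse a specification test. They impose it as their Assumption (A4) and leave its proof open. \citet{tsiligkaridis} and \citet{puchkin} study sums of two-factor Kronecker products in Frobenius norm, a loss which does not control the inverse.

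Several of our tools are borrowed. Convexity of the likelihood along geodesics is due to \citet{wiesel}. That lower bounds for quadratic processes survive heavy tails is the theme of \citet{km} and \citet{oliveira}. The inner product $\tr(\rho AB)$ comes from quantum estimation, and our bounds on the variance of the score are akin to the inequality of \citet{gillmassar}. Identity (\ref{eq shadow}) is a real version of the one behind the classical shadows of \citet{hkp}.

\subsection{Roadmap}

Section \ref{sec model} defines the best approximation. Section \ref{sec qmle} states the properties of the QMLE, and Section \ref{sec lower} gives lower bounds. Section \ref{sec concl} concludes. All proofs are in the Appendix.

\subsection{Notation}

Put
\[
n_{\max}:=\max_jn_j,\qquad m:=\sum_jn_j,\qquad\bar m:=m\log(ev),\qquad s:=\sum_j\frac{n_j(n_j+1)}2-(v-1).
\]
We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_{\ell_2}$ for the Euclidean, Frobenius and spectral norms, and $\|\cdot\|_{L_p}$ for norms of random variables. For an $n\times n$ matrix, $\tau(A):=\tr(A)/n$ and $A^\dagger$ is the conjugate transpose. Functions of a symmetric matrix, including $|A|$, act on its eigenvalues, and $\preceq$ is the positive semidefinite order. A \textit{product vector} is $a_1\otimes\cdots\otimes a_v$ with $a_j\in\mathbb C^{n_j}$; it is called real if all $a_j$ are real. A \textit{product unitary} is $U_1\otimes\cdots\otimes U_v$ with $U_j$ unitary of order $n_j$. The letter $C$ denotes constants that depend at most on the exponent $q$ in Assumption \ref{assu}.

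\section{The Kronecker Product Model as an Approximation}\label{sec model}

Let $y_t\in\mathbb R^n$ have mean $\mu$ and positive definite covariance matrix $\Sigma$. We measure the quality of $K^*$ by
\begin{equation}\label{eq loss}
L(\Sigma,K^*):=\tau(K^{*-1}\Sigma)-\frac1n\log\det(K^{*-1}\Sigma)-1,
\end{equation}
which is $2/n$ times the Kullback--Leibler divergence of $N(0,\Sigma)$ from $N(0,K^*)$. By Lemma \ref{lem exist} it has a unique minimiser $K$ in $\cK$. Define
\[
\rho:=\frac1nK^{-1/2}\Sigma K^{-1/2},\qquad x_t:=(nK)^{-1/2}(y_t-\mu),\qquad\|A\|_\rho^2:=\tr(\rho A^\dagger A).
\]
Thus $\E x_tx_t^\tp=\rho$, and $n\rho$ is the core of $\Sigma$ in the sense of \citet{hoff}.

As HLT observe, $\cH:=\log\cK$ is a linear space of dimension $s$. It consists of the sums $\sum_jI\otimes\cdots\otimes H_j\otimes\cdots\otimes I$ with symmetric $H_j$. Every $H\in\cH$ has an orthonormal eigenbasis of real product vectors. Every member of $\cK$ equals $K_H:=K^{1/2}e^{-H}K^{1/2}$ for exactly one $H\in\cH$. The first-order condition for $K$ is
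\begin{equation}\label{eq foc}
\tr(\rho H)=\tau(H)\qquad\text{for all }H\in\cH.
\end{equation}
In particular $\tr\rho=1$. It follows that the excess loss is
\begin{equation}\label{eq excess}
L(\Sigma,K_H)-L(\Sigma,K)=\tr[\rho\,\phi(H)],\qquad\phi(h):=e^h-1-h.
\end{equation}
Its smallest curvature at $H=0$ is
\[
\gamma:=\min_{0\ne H\in\cH}\|H\|_\rho^2/\tau(H^2).
\]
We have $\text{mineval}(n\rho)\le\gamma\le1$, so $\gamma=1$ under correct specification. In general $\gamma$ can be arbitrarily small. For example, if $v=n_1=n_2=2$ and $\Sigma=\text{diag}(2-\lambda,\lambda,\lambda,2-\lambda)$, then $K=I$, and $H=\text{diag}(0,1,-1,0)$ shows that $\gamma\le\lambda$.

\section{Quasi-Maximum Likelihood Estimator}\label{sec qmle}

\subsection{Estimation}

Let $\hat\Sigma:=T^{-1}\sum_{t=1}^T(y_t-\bar y)(y_t-\bar y)^\tp$. The QMLE is
\begin{equation}\label{eq qmle}
\hat K:=\arg\min_{K^*\in\cK}\left\{\tr(K^{*-1}\hat\Sigma)+\log\det K^*\right\}.
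\end{equation}
It involves no penalty, truncation or tuning parameter. Its existence is part of what we prove. Write $\hat K=K_{\hat H}$ and $\cE:=L(\Sigma,\hat K)-L(\Sigma,K)$.

\subsection{Rate of Convergence}

\begin{assumption}\label{assu}
The series $\{y_t\}$ is strictly stationary, $\Sigma$ is positive definite, and for some $q\ge4$ and $\kappa\ge1$,
\[
\|a^\tp(y_t-\mu)\|_{L_q}^4\le\kappa\,(a^\tp\Sigma a)^2\qquad\text{for all }a\in\mathbb R^n.
\]
\end{assumption}

For $q=4$ this says that every portfolio has kurtosis at most $\kappa$. Gaussian data satisfy it with $\kappa=3$, whatever $\Sigma$ is. The tail and eigenvalue conditions of HLT imply the moment bound for every $q$.

Let $\beta(b)$ be the $\beta$-mixing coefficient of $\{y_t\}$ at lag $b$. Fix any integer $1\le b\le T$ and let $N$ be the integer part of $T/b$. For independent data take $b=1$, so that $N=T$ and $\beta(b)=0$. Under geometric mixing, $b$ of order $\log T$ makes $T\beta(b)\to0$. The estimator does not depend on $b$. We note that $\beta$-mixing is stronger than the $\alpha$-mixing used by HLT. Define the non-increasing sequence
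\[
\epsilon_k^2:=\frac{\kappa\bar m\Lambda_k}{k},\qquad
\Lambda_k:=\begin{cases}1&\text{if }q>4,\\1+\max\{0,\log(k/\bar m)\}&\text{if }q=4.\end{cases}
\]

\begin{thm}\label{thm main}
There is a constant $C$ with the following property. Let Assumption \ref{assu} hold, let $\delta\in(0,1)$, and suppose $C\epsilon_N^2\le\delta$. Then, with probability at least $1-\delta-T\beta(b)$, the QMLE exists and is unique, and
\begin{enumerate}[(i)]
\item $\displaystyle L(\Sigma,\hat K)\le\min_{K^*\in\cK}L(\Sigma,K^*)+\frac{C\epsilon_N^2}{\delta}$;
\item if also $C\kappa s\le\delta N$, then $\displaystyle L(\Sigma,\hat K)\le\min_{K^*\in\cK}L(\Sigma,K^*)+\frac{C\kappa\sqrt s}{\delta N}$.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix \ref{app main}.
\end{proof}

The remainders do not depend on $\Sigma$, and the approximation error has coefficient one. Consider independent data with bounded $\kappa$. If $v$ is bounded, part (i) gives $\cE\xrightarrow{p}0$ whenever $n_{\max}/T\to0$. The rate is $n_{\max}/T$ if $q>4$, and by part (ii) also if $q=4$ and $s/T\to0$. If instead $n_{\max}$ is bounded, then $s=O(\log n)$ and $\bar m=O(\log n\log\log n)$, and part (ii) gives $\cE=O_p(\sqrt{\log n}/T)$ when $\bar m/T\to0$.

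\begin{corollary}\label{cor cons}
Let Assumption \ref{assu} hold with fixed $q$, and let $\epsilon_N\to0$ and $T\beta(b)\to0$. Suppose that the eigenvalues of $\Sigma$ and $K$ are bounded away from zero and infinity. Then $L(K,\hat K)=O_p(\epsilon_N^2)$. If moreover $v=2$ and $\|\hat\Sigma\|_{\ell_2}=O_p(1)$, then $n^{-1}\|\hat K-K\|_F^2=O_p(\epsilon_N^2)$.
\end{corollary}

\begin{proof}
See Appendix \ref{app cor}.
\end{proof}

The last statement supplies Assumption (A4) of \citet{masak}, with a rate, once a lower bound on $\text{mineval}(\Sigma)$ is added to their other conditions.

\subsection{Parameter Estimation and Correlation Matrices}

We next bound the estimation error itself, measured by
\[
d^2(\hat K,K):=\frac1n\|\log(K^{-1/2}\hat KK^{-1/2})\|_F^2=\tau(\hat H^2).
\]
We also cover the correlation model of HLT, in which the $n$ variances are unrestricted. In this \textit{correlation case}, $K$, $\rho$, $\gamma$ and $\cE$ are defined from the correlation matrix $\Theta$ in place of $\Sigma$, and (\ref{eq qmle}) is applied to the sample correlation matrix $\hat\Theta$. As in the ``fill and shrink'' method of HLT, unit diagonals are not imposed on the fit. Put
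\[
\omega:=\begin{cases}n_{\max}/\gamma&\text{in the covariance case},\\ n_{\max}/\gamma+\|K^{-1}\|_{\ell_2}&\text{in the correlation case}.\end{cases}
\]

\begin{thm}\label{thm gap}
There is a constant $C$ with the following property. Let Assumption \ref{assu} hold, let $\delta\in(0,1)$, and suppose $C\epsilon_N^2\le\delta$ and $C\kappa m\omega\le\gamma\delta N$. In either case, with probability at least $1-\delta-T\beta(b)$, the QMLE exists and is unique, and
\[
\cE+\gamma\,d^2(\hat K,K)\le\frac{C\kappa\omega}{\delta N}.
\]
\end{thm}

\begin{proof}
See Appendix \ref{app gap}.
\end{proof}

For independent data with bounded $\kappa$ and $\omega$, the error of all sub-matrices together is therefore $O_p(T^{-1/2})$ whenever $\log n\log\log n=o(T)$. This carries over to the log parameters of HLT, because $n^{-1}\|\log\hat K-\log K\|_F^2\le d^2(\hat K,K)$ \citep[Theorem 6.1.4]{bhatia}.

\subsection{Asymptotic Normality}

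Consider the fitted variance of a portfolio with non-random weights $c\in\mathbb R^n\setminus\{0\}$. Put $u:=K^{1/2}c/\|K^{1/2}c\|_2$. Let $A_c\in\cH$ solve $\tr(\rho A_cH)=u^\tp Hu$ for all $H\in\cH$, and let $\zeta_t:=x_t^\tp A_cx_t-1$. Taking $H=I$ shows that $\E\zeta_t=0$.

\begin{corollary}\label{cor clt}
In the covariance case, let the data be independent and satisfy Assumption \ref{assu} with $q=4$. Suppose that $n_{\max}$, $\kappa$ and $1/\gamma$ are bounded and $\log^2n/T\to0$. Then
\[
\sqrt T\left(\frac{c^\tp\hat Kc}{c^\tp Kc}-1\right)=\frac1{\sqrt T}\sum_{t=1}^T\zeta_t+O_p\left(\frac{\log n}{\sqrt T}\right).
\]
If $\mathrm{var}(\zeta_t)$ is bounded away from zero and the $\zeta_t$ satisfy Lindeberg's condition, the left side divided by $\mathrm{var}(\zeta_t)^{1/2}$ converges in distribution to $N(0,1)$.
\end{corollary}

\begin{proof}
See Appendix \ref{app cor}.
\end{proof}

\section{Lower Bounds}\label{sec lower}

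Let $\kappa_q:=\|N(0,1)\|_{L_q}^8$, so that $\kappa_4=9$.

\begin{thm}\label{thm lower}
There is an absolute constant $c>0$ with the following property. For every factorization, every $T$ and every estimator $\tilde K$ with positive definite values, there is a law of independent observations such that
\[
\PP\big(L(\Sigma,\tilde K)\ge c\min\{1,n_{\max}/T\}\big)\ge1/4.
\]
This law has $\Sigma\in\cK$ and $I/2\preceq\Sigma\preceq3I/2$, and it satisfies Assumption \ref{assu} with $\kappa=\kappa_q$ for every $q\geq 4$.
\end{thm}

\begin{proof}
See Appendix \ref{app lower}.
\end{proof}

For independent data, the rate in Theorem \ref{thm main}(i) is thus minimax optimal when $v$ is bounded and $q>4$. For every factorization it is optimal up to logarithmic factors, since $v\le\log_2n$. The laws in Theorem \ref{thm lower} have $\gamma=1$, so the covariance case of Theorem \ref{thm gap} is rate optimal for every $v$ when $1/\gamma$ is bounded.

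The last result explains why we changed the target. Let $p:=n/n_1$. With the identity weighting matrix, the pseudo-true value that HLT assign to the $(2,1)$ log parameter of the first sub-matrix is
\[
\vartheta(\Delta):=\frac1p\sum_{i=1}^p(\log\Delta)_{p+i,i},\qquad\Delta=\Sigma\text{ or }\Theta.
\]

\begin{thm}\label{thm imposs}
Fix $n_1$ and $\varepsilon\in(0,1)$, and let the $y_t$ be independent $N(0,\Sigma)$. There is $c>0$ such that, if $T\le n^{1-\varepsilon}$, every sequence of estimators satisfies
\[
\liminf_{n\to\infty}\ \sup_{I\preceq\Sigma\preceq2I}\PP\big(|\tilde\vartheta-\vartheta(\Sigma)|\ge c\big)\ge1/2.
\]
The same holds with $\vartheta(\Theta)$ in place of $\vartheta(\Sigma)$.
\end{thm}

\begin{proof}
See Appendix \ref{app lower}.
\end{proof}

The proof uses the moment matching method of \citet{lns}. The theorem makes no claim about the range $n/T\to0$ in which HLT work.

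\section{Conclusions}\label{sec concl}

The cost of estimating a Kronecker product model by quasi-likelihood is small however badly the model is specified. It is governed by the dimensions of the sub-matrices, and the unmodified QMLE attains it. Two questions remain. For bounded $n_j$ and unrestricted $\gamma$, our upper and lower bounds are $\sqrt{\log n}/T$ and $1/T$, and we do not know the exact order. For correlation matrices with estimated variances, our bound depends on $\gamma$ and $\|K^{-1}\|_{\ell_2}$, and we have no analogue of Theorem \ref{thm main}.

\appendix
\section{Appendix}

Appendix \ref{app prelim} collects preliminary facts, and Appendix \ref{app local} proves the localisation inequality. The subsections after it prove the results of the text. The published inequalities that we use are stated in Appendix \ref{app aux}. We use throughout the elementary bounds
\begin{equation}\label{eq phi}
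\phi(h)\ge e^{-1}\min\{h^2,|h|\}\quad(h\in\mathbb R),\qquad\phi(h)\le h^2\quad(|h|\le1).
\end{equation}

\subsection{Existence and Preliminary Bounds}\label{app prelim}

\begin{lemma}\label{lem exist}
Let $S\succeq0$ and $F(H):=\tr(Se^H)-\tau(H)$ for $H\in\cH$. Then $F$ is convex along lines through the origin. If its set of minimisers is non-empty and bounded, it is a single point. This is so if $a^\tp Sa>0$ for all non-zero real product vectors $a$.
\end{lemma}

\begin{proof}
Let $P\in\cK$ and $H\in\cH$, with eigenvalues $h_i$. Along the curve $P_u:=P^{1/2}e^{uH}P^{1/2}$ in $\cK$,
\[
F(\log P_u)=\sum_ic_ie^{uh_i}-u\tau(H)+\text{const},\qquad c_i\ge0.
\]
This is convex and analytic in $u$. Taking $P=I$ gives the first claim. Two distinct minimisers are joined by such a curve. The function is then constant between them, hence on all of $\mathbb R$, and the set of minimisers is unbounded. Under the last condition, compactness gives $a^\tp Sa\ge c\|a\|_2^2$ on real product vectors for some $c>0$. Thus $F(H)\ge c\tr e^H-\tau(H)$, which tends to infinity with $\|H\|_F$.
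\end{proof}

Let $x$ have the law of $x_t$. For a fixed Hermitian matrix $S$, consider all functions
\begin{equation}\label{eq class}
f(x)=|c_0+a^\dagger(c_1I+c_2S)x|^2,\qquad c_0,c_1,c_2\in\mathbb C,\quad a\text{ a product vector}.
\end{equation}
Given $k$ independent copies of $x$, let $P_k$ be their empirical measure and $P$ their law. Let $Z_{k,S}\in[0,1]$ be the smallest number such that $P_kf\ge(1-Z_{k,S})Pf$ for all these $f$.

\begin{lemma}\label{lem onesided}
For $k\ge\bar m$ and every $S$, we have $\|Z_{k,S}\|_{L_2}\le z_k:=C\epsilon_k$.
\end{lemma}

\begin{proof}
Since $\rho$ is positive definite, $Pf=0$ forces $f=0$. Also, the functions with $Pf=1$ form a bounded set $\mathcal F$ of quadratic polynomials in $x$. We have $Z:=Z_{k,S}=\sup_{\mathcal F}(P-P_k)f$, and the supremum may be taken over a countable dense subset. Applying Assumption \ref{assu} to real and imaginary parts gives $\|f\|_{L_{q/2}}\le\sigma:=2\sqrt\kappa$ on $\mathcal F$. The function (\ref{eq class}) is a polynomial of degree at most $2v+2$ in $2m+6$ real parameters. By Lemma \ref{lem vc}, the subgraphs have VC dimension at most $C\bar m$.

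Let $q=4$. Truncate at $M:=\sigma\{k/(\bar m\Lambda_k)\}^{1/2}\ge\sigma$. Then $(P-P_k)f\le(P-P_k)\min\{f,M\}+\sigma^2/M$ and $\log(eM/\sigma)\le\Lambda_k$. Lemma \ref{lem max} gives $\E Z\le C\epsilon_k$.

Let $q>4$. Write $(P-P_k)f=\int_0^\infty(P-P_k)\{f>u\}\,du$, where $P\{f>u\}\le p_u:=\min\{1,(\sigma/u)^{q/2}\}$. Put $w_u:=\bar m\log(e/p_u)/k$. By Lemma \ref{lem max} and the trivial bound $p_u$,
\[
\E\sup_{\mathcal F}(P-P_k)\{f>u\}\le\min\{p_u,\ C\sqrt{p_uw_u}+Cw_u\}\le C\sqrt{p_uw_u}.
\]
As $q>4$, the integral over $u$ is at most $C\sigma\sqrt{\bar m/k}$. Again $\E Z\le C\epsilon_k$.

Finally let $f^*\ge0$ attain the supremum over the closure of $\mathcal F$. Replacing one observation by an independent copy $x'$ decreases $Z$ by at most $f^*(x')/k$. The Efron--Stein inequality gives $\text{var}(Z)\le\sigma^2/k\le4\epsilon_k^2$.
\end{proof}

\paragraph{Coupling.} Split $\{1,\dots,T\}$ into its $b$ residue classes modulo $b$. Their sizes are $N_j\ge N$; put $\pi_j:=N_j/T$. Apply Lemma \ref{lem berbee} to each class. We obtain a sample that equals the original with probability at least $1-T\beta(b)$ and is i.i.d.\ within each class. From now on we work with this sample. No independence between classes is used. The condition $C\epsilon_N^2\le\delta$ ensures $N\ge\bar m$.

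Let $\hat\rho:=T^{-1}\sum_t(x_t-\bar x)(x_t-\bar x)^\tp$, and let $\Xi_j$ be the average of $x_tx_t^\tp-\rho$ over class $j$. Put
\begin{equation}\label{eq ell}
\ell(A):=\tr[(\hat\rho-\rho)A]=\sum_j\pi_j\tr(\Xi_jA)-\bar x^\tp A\bar x.
\end{equation}
The matrix $\hat H$ minimises $F(H):=\tr(\hat\rho e^H)-\tau(H)$. By (\ref{eq foc}),
\begin{equation}\label{eq basic}
F(H)-F(0)=\tr[\rho\phi(H)]+\ell(e^H-I)=\tr[\hat\rho\phi(H)]+\ell(H).
\end{equation}

Let $\cG$ be the event that $a^\tp\hat\rho a\ge\frac78a^\tp\rho a$ for all real product vectors $a$. For every real $c$, the function $(a^\tp x-c)^2$ has the form (\ref{eq class}) and mean at least $a^\tp\rho a$. Taking $c=a^\tp\bar x$ shows that $\cG$ holds if the $\pi$-weighted average of the variables $Z_{N_j,0}$ of the $b$ classes is at most $1/8$. Hence
\begin{equation}\label{eq good}
\PP(\cG^c)\le C\epsilon_N^2.
\end{equation}
On $\cG$ the QMLE exists and is unique, by Lemma \ref{lem exist}. Expanding in a product eigenbasis of $H$, we also have on $\cG$
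\begin{equation}\label{eq loweriso}
\ell(g(H))\ge-\tfrac18\tr[\rho g(H)]\qquad\text{for all }H\in\cH\text{ and all functions }g\ge0.
\end{equation}

\begin{lemma}\label{lem dom}
Put $\kappa':=4\kappa/N$. There is a random vector $w$ such that, for all real matrices $A$ and real symmetric matrices $B$,
\begin{equation}\label{eq dom}
\E\,\ell(A)^2\le\E(w^\tp Aw)^2,\qquad\E(w^\tp Bw)^2\le\kappa'\,[\tr(\rho|B|)]^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be $(4/N)^{1/4}x$ or $4^{1/4}\bar x$ according to an independent fair coin. By (\ref{eq ell}) and Jensen's inequality,
\[
\E\,\ell(A)^2\le\frac2N\E(x^\tp Ax)^2+2\E(\bar x^\tp A\bar x)^2=\E(w^\tp Aw)^2.
\]
The mean of $k$ independent copies of $a^\tp x$ has fourth moment at most $\kappa(3k-2)k^{-3}(a^\tp\rho a)^2\le\kappa(a^\tp\rho a)^2/k$. By Jensen's inequality again, $\E(a^\tp w)^4\le\kappa'(a^\tp\rho a)^2$. Diagonalising $B$ and applying Minkowski's inequality gives the second claim.
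\end{proof}

\subsection{A Localisation Inequality}\label{app local}

\begin{lemma}\label{lem local}
Let $\Xi$ be the average of $xx^\tp-\rho$ over $k\ge\bar m$ independent copies of $x$. Let $U$ be a random product unitary, which may depend on these copies in any way. If $r>0$ and $r^2\ge\max\{\E\|U-I\|_\rho^2,\ \bar m/k\}$, then
\[
|\E\tr(\Xi U)|\le C\epsilon_kr.
\]
\end{lemma}

\begin{proof}
Put $\chi:=\E\tr(\Xi U)$. Write $U=\sum_iu_ia_ia_i^\dagger$, where $|u_i|=1$ and $\{a_i\}$ is an orthonormal basis of product vectors. We use repeatedly that $\E\tr(\Xi A)=0$ for non-random $A$.

\textit{Step 1: a global bound.} We have $a_i^\dagger\Xi a_i\ge-Z_{k,0}\,a_i^\dagger\rho a_i$ and $\sum_ia_i^\dagger\rho a_i=1$. Hence
\[
|\tr(\Xi U)|\le\sum_i|a_i^\dagger\Xi a_i|\le\tr\Xi+2Z_{k,0},
\]
and so
\begin{equation}\label{eq step1}
|\chi|\le2z_k.
\end{equation}

\textit{Step 2: multiplication by a fixed matrix.} We claim that for every non-random Hermitian $S$,
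\begin{equation}\label{eq step2}
\max\{|\E\tr(\Xi SU)|,\ |\E\tr(\Xi US)|\}\le2\|S\|_\rho\sqrt{z_k(|\chi|+2z_kr)}.
\end{equation}
For constants $\theta>0$ and $\lambda\in\mathbb C$ with $|\lambda|=1$, put $Q:=\theta S+\lambda\theta^{-1}(U-I)$. Then
\[
\|Qx\|_2^2=\sum_i\big|a_i^\dagger\{\theta S+\lambda\theta^{-1}(u_i-1)I\}x\big|^2
\]
is a sum of functions of the form (\ref{eq class}). Therefore
\[
\tr(\Xi Q^\dagger Q)\ge-Z_{k,S}\|Q\|_\rho^2\ge-2Z_{k,S}\big(\theta^2\|S\|_\rho^2+\theta^{-2}\|U-I\|_\rho^2\big).
\]
Since $(U-I)^\dagger(U-I)=2I-U-U^\dagger$, the left side has expectation
\[
-2\theta^{-2}\text{Re}\,\chi+2\,\text{Re}\{\lambda\,\E\tr(\Xi SU)\}.
\]
Since $\|U-I\|_\rho\le2$, we have $\E(Z_{k,S}\|U-I\|_\rho^2)\le2z_kr$. Choose $\lambda$ to make $\lambda\,\E\tr(\Xi SU)$ real and non-positive. Then
\[
|\E\tr(\Xi SU)|\le\theta^2z_k\|S\|_\rho^2+\theta^{-2}(|\chi|+2z_kr).
\]
Minimising over $\theta$ gives the first bound in (\ref{eq step2}). The second follows by applying the first to $U^\dagger$ and conjugating, because $\|U^\dagger-I\|_\rho=\|U-I\|_\rho$.

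\textit{Step 3: amplification.} Let $\bar U:=\E U$, $A:=\bar U\bar U^\dagger$ and $B:=\bar U^\dagger\bar U$, so that $0\preceq A,B\preceq I$. By the Cauchy--Schwarz inequality,
\[
\tr[\rho(I-B)]\le1-|\tr(\rho\bar U)|^2\le2\{1-\text{Re}\tr(\rho\bar U)\}=\E\|U-I\|_\rho^2\le r^2,
\]
and likewise for $A$. On $[0,1]$ we have $(1-a^M)^2\le1-a^M\le M(1-a)$. So for integers $M\ge0$,
\begin{equation}\label{eq powers}
\|I-A^M\|_\rho^2\le\tr[\rho(I-A^M)]\le Mr^2,\qquad\|I-B^M\|_\rho^2\le Mr^2.
\end{equation}

Define random pairs for $M=1,2,4,\dots$ by $(\Xi^{(1)},W_1):=(\Xi,U)$ and
\[
\Xi^{(2M)}:=\tfrac12(\Xi'+\Xi''),\qquad W_{2M}:=W'\,\tilde U^\dagger\,W''.
\]
Here $(\Xi',W')$ and $(\Xi'',W'')$ are copies of $(\Xi^{(M)},W_M)$, the matrix $\tilde U$ is a copy of $U$, and the three are independent. Then $W_M$ is a product unitary, and $\Xi^{(M)}$ is an average over $Mk$ independent copies of $x$. So Steps 1 and 2 apply to this pair.

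By induction, $\E W_M=A^{M-1}\bar U=\bar UB^{M-1}$. With $\chi_M:=\E\tr(\Xi^{(M)}W_M)$, independence gives
\begin{equation}\label{eq double}
\chi_{2M}=\tfrac12\E\tr(\Xi^{(M)}W_MB^M)+\tfrac12\E\tr(\Xi^{(M)}A^MW_M).
\end{equation}
Next, $I-\E W_M=(I-A^{M-1})+(I-\bar U)-(I-A^{M-1})(I-\bar U)$, and $\|I-\bar U\|_\rho\le r$ by Jensen's inequality. By (\ref{eq powers}),
\begin{equation}\label{eq radius}
\E\|W_M-I\|_\rho^2=2\,\text{Re}\tr[\rho(I-\E W_M)]\le\{2(M-1)+1+2\sqrt{M-1}\}r^2\le4Mr^2.
\end{equation}

\textit{Step 4: summing over scales.} Let $M_*$ be the least of $1,2,4,\dots$ with $M_*r^2\ge1$. Then $M_*\le2k/\bar m$, so $\Lambda_{Mk}\le2\Lambda_k$ for $M\le M_*$. For these $M$ we have $z_{Mk}\le z/\sqrt M$, where $z:=\sqrt2z_k$. Put $d_M:=|\chi_M|/(zr)$. By (\ref{eq step1}), $d_{M_*}\le2$.

For $M<M_*$, apply (\ref{eq step2}) to $(\Xi^{(M)},W_M)$, with $S=I-A^M$ and with $S=I-B^M$. By (\ref{eq radius}) we may use the radius $2\sqrt Mr$. Together with (\ref{eq powers}) and (\ref{eq double}), this gives
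\[
|\chi_M-\chi_{2M}|\le2\sqrt Mr\sqrt{zM^{-1/2}(|\chi_M|+4zr)}.
\]
Hence $d_M\le d_{2M}+2(Mr^2)^{1/4}\sqrt{d_M+4}$. The sum of $(Mr^2)^{1/4}$ over these $M$ is at most $(1-2^{-1/4})^{-1}<7$. So the finite number $d^*:=\max_{M\le M_*}d_M$ satisfies $d^*\le2+14\sqrt{d^*+4}$, and it is bounded by an absolute constant. As $|\chi|=d_1zr$, the lemma follows.
\end{proof}

\subsection{The Proof of Theorem \ref{thm main}}\label{app main}

By (\ref{eq good}) we may assume $\PP(\cG^c)\le\delta/4$. Let $H:=\hat H$ on $\cG$ and $H:=0$ otherwise. In this subsection $\cE$ stands for $\tr[\rho\phi(H)]$, which is the excess loss on $\cG$.

\begin{proof}[Proof of part (i)]
Write $e^h-1=\psi(h)+g(h)$, where
\[
\psi(h):=(1+h)e^{-h^2/2}-1,\qquad g(h):=\phi(h)+(1+h)(1-e^{-h^2/2}).
\]
We have $|\psi|\le2$. Also $g\ge0$, since $(1+h)e^{-h^2/2}\le\max\{0,1+h\}\le e^h$. The last term of $g$ is non-positive for $h\le-1$. For $h\ge-1$ it is at most $(1+h)h^2/2\le3(h^2/2+h^3/6)\le3\phi(h)$. Thus $0\le g\le4\phi$.

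By (\ref{eq loweriso}), $\ell(g(H))\ge-\cE/2$. Since $F(H)\le F(0)$, the first equality in (\ref{eq basic}) yields
\begin{equation}\label{eq reduce}
\cE\le-2\ell(\psi(H))\le-2\sum_j\pi_j\tr[\Xi_j\psi(H)]+4\|\bar x\|_2^2.
\end{equation}
In particular $\E\cE<\infty$. With $\varphi$ the standard normal density,
\[
\psi(H)+I=\int(1-\ii u)e^{\ii uH}\varphi(u)\,du.
\]
Each $e^{\ii uH}$ is a product unitary. By (\ref{eq phi}),
\[
|e^{\ii uh}-1|^2\le(4+u^2)\min\{h^2,1\}\le e(4+u^2)\phi(h).
\]
So Lemma \ref{lem local} applies to $\Xi_j$ and $e^{\ii uH}$ with $r^2=e(4+u^2)\E\cE+\epsilon_N^2$. Take expectations in (\ref{eq reduce}), integrate over $u$, and use $\E\|\bar x\|_2^2\le1/N$. We obtain
\[
\E\cE\le C\epsilon_N\big(\sqrt{\E\cE}+\epsilon_N\big)+4/N.
\]
Hence $\E\cE\le C\epsilon_N^2$. Markov's inequality gives (i) outside a further event of probability $\delta/4$.
\end{proof}

\begin{proof}[Proof of part (ii)]
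Give the space of all real symmetric $n\times n$ matrices the inner product $\langle A,B\rangle_\rho:=\tr(\rho AB)$. With $w$ from Lemma \ref{lem dom}, let $\Psi(w)$ represent the functional $A\mapsto w^\tp Aw$. Let $\Omega$ be the second moment operator of $\Psi(w)$, so that $\E\,\ell(A)^2\le\langle A,\Omega A\rangle_\rho$.

We first show that $\Omega$ has Hilbert--Schmidt norm at most $\kappa'$. In an eigenbasis of $\rho$, with eigenvalues $\lambda_i$, the entries of $\Psi(w)$ are $2w_iw_l/(\lambda_i+\lambda_l)$. For an independent copy $w'$,
\[
\langle\Psi(w),\Psi(w')\rangle_\rho=\sum_{i,l}\frac{2w_iw_i'w_lw_l'}{\lambda_i+\lambda_l}=2\int_0^\infty(w^\tp e^{-u\rho}w')^2\,du.
\]
The Hilbert--Schmidt norm of $\Omega$ is the $L_2$ norm of this variable. Applying (\ref{eq dom}) to $w$ and then to $w'$ gives $\E(w^\tp e^{-u\rho}w')^4\le\kappa'^2[\tr(\rho^2e^{-2u\rho})]^2$. By Minkowski's inequality the norm is at most
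\[
2\kappa'\int_0^\infty\tr(\rho^2e^{-2u\rho})\,du=\kappa'\tr\rho=\kappa'.
\]

Next let $\xi=(\xi_1,\dots,\xi_{s'})$, with $s'\le s$, be an orthonormal basis in $L_2(\PP)$ of $\{\ell(A):A\in\cH\}$. For every symmetric $A$ put $\tilde\ell(A):=\sum_i\xi_i\,\E[\xi_i\ell(A)]$. This defines a random linear functional that almost surely agrees with $\ell$ on $\cH$. Its second moment operator has rank at most $s$ and is dominated by $\Omega$. Its trace is therefore at most the sum of the $s$ largest eigenvalues of $\Omega$, which is at most $\kappa'\sqrt s$. Thus $\tilde\eta:=\sup_{A\ne0}|\tilde\ell(A)|/\|A\|_\rho$ satisfies $\E\tilde\eta^2\le\kappa'\sqrt s$. By Bessel's inequality and (\ref{eq dom}), we also have
\[
|\tilde\ell(B)|\le\|\xi\|_2\sqrt{\kappa'}\,\tr(\rho|B|)\qquad\text{for all symmetric }B.
\]
Since $\E\|\xi\|_2^2\le s$ and $C\kappa s\le\delta N$, outside an event of probability $\delta/2$ we have $e\|\xi\|_2\sqrt{\kappa'}\le3/8$ and $\tilde\eta^2\le4\kappa'\sqrt s/\delta$.

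Split $H=A+B$, where $A$ keeps the eigenvalues in $[-1,1]$ and $B$ keeps the others. By (\ref{eq phi}), $\|A\|_\rho^2+\tr(\rho|B|)\le e\cE$. By (\ref{eq loweriso}) and the second equality in (\ref{eq basic}),
\[
\tfrac78\cE\le\tr[\hat\rho\phi(H)]\le-\tilde\ell(A)-\tilde\ell(B)\le\tilde\eta\sqrt{e\cE}+\tfrac38\cE.
\]
So $\cE\le4e\tilde\eta^2$, which proves (ii). The exceptional probabilities add up to at most $\delta+T\beta(b)$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm gap}}\label{app gap}

In the correlation case we rescale each variable by its population standard deviation. This changes neither $\hat\Theta$ nor the assumptions, and makes $\Sigma=\Theta$. Appendix \ref{app prelim} then applies in both cases.

Write $H\in\cH$ as $h_0I$ plus a sum of traceless components $H_j$. Then $\tau(H^2)=h_0^2+\sum_j\|H_j\|_F^2/n_j$, and so
\begin{equation}\label{eq op}
\|H\|_{\ell_2}\le|h_0|+\sum_j\|H_j\|_F\le\sqrt{(1+m)/\gamma}\,\|H\|_\rho.
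\end{equation}

\textit{The score.} Let $a=a_1\otimes\cdots\otimes a_v$, with independent $a_j$ uniform on the real unit spheres, and let $\E_a$ denote expectation over $a$. For traceless $H_j$ we have $\E_a[(a_j^\tp H_ja_j)a_ja_j^\tp]=2H_j/\{n_j(n_j+2)\}$. Hence $Y_H:=h_0+\sum_j\frac{n_j+2}2a_j^\tp H_ja_j$ satisfies
\begin{equation}\label{eq shadow}
n\,\E_a[Y_Haa^\tp]=H.
\end{equation}
In $n\E_a[Y_H^2aa^\tp]-H^2$ all cross terms cancel by independence, so this matrix lies in $\cH$. Its normalised trace is $\E_aY_H^2-\tau(H^2)=\frac12\sum_j\|H_j\|_F^2$. By (\ref{eq foc}),
\[
n\,\E_a[Y_H^2\,a^\tp\rho a]\le\|H\|_\rho^2+\frac{n_{\max}}2\tau(H^2)\le\frac{n_{\max}}\gamma\|H\|_\rho^2.
\]
By (\ref{eq shadow}) and the Cauchy--Schwarz inequality, $\eta:=\sup_{0\ne H\in\cH}|\ell(H)|/\|H\|_\rho$ satisfies
\[
\eta^2\le\frac{n_{\max}}\gamma\,n\,\E_a\left[\frac{\ell(aa^\tp)^2}{a^\tp\rho a}\right].
\]
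Now (\ref{eq dom}) and $n\E_a[a^\tp\rho a]=1$ give $\E\eta^2\le\kappa'n_{\max}/\gamma$.

\textit{The variances.} Let $X$ have columns $(x_t-\bar x)/\sqrt T$, so that $\hat\rho=XX^\tp$. In the covariance case put $\tilde X:=X$. In the correlation case put $\tilde X:=K^{-1/2}\hat D^{-1/2}K^{1/2}X$, where $\hat D=\text{diag}(\hat\sigma_i^2)$ holds the sample variances. These are positive on $\cG$, because the columns of $K^{1/2}$ are real product vectors. With $R:=\tilde X-X$,
\[
\|R\|_F^2\le\frac{\|K^{-1}\|_{\ell_2}}n\sum_i(1-\hat\sigma_i)^2\le\frac{\|K^{-1}\|_{\ell_2}}n\sum_i(1-\hat\sigma_i^2)^2,
\]
and $\E(1-\hat\sigma_i^2)^2\le\kappa'$ by (\ref{eq dom}). Put $\alpha^2:=2\kappa'\omega/\delta$. In both cases, with probability at least $1-\delta$, the event $\cG$ holds and $\eta^2+\|R\|_F^2\le\alpha^2$. We work on this event.

\textit{The minimiser.} The QMLE minimises $\tilde F(H):=\tr(\tilde X\tilde X^\tp e^H)-\tau(H)$. By (\ref{eq op}) and the condition on $N$, the inequality $\|H\|_\rho\le16\alpha$ implies $\|H\|_{\ell_2}\le1$. Let $\|H\|_\rho=16\alpha$. By (\ref{eq loweriso}),
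\[
u:=\|H\tilde X\|_F\ge\|HX\|_F-\alpha\ge16\alpha\sqrt{7/8}-\alpha\ge13\alpha.
\]
Using (\ref{eq phi}), we get
\begin{align*}
\tilde F(H)-\tilde F(0)&=\tr[\tilde X^\tp\phi(H)\tilde X]+\ell(H)+2\tr(R^\tp H\tilde X)-\tr(R^\tp HR)\\
&\ge u^2/e-16\alpha^2-2\alpha u-\alpha^2>0.
\end{align*}
By convexity along rays, $\tilde F(H)>\tilde F(0)$ whenever $\|H\|_\rho\ge16\alpha$. By Lemma \ref{lem exist} there is a unique minimiser, and $\|\hat H\|_\rho\le16\alpha$. Finally, both $\cE$ and $\gamma\tau(\hat H^2)$ are at most $\|\hat H\|_\rho^2$. \qed

\subsection{The Proofs of the Corollaries}\label{app cor}

\begin{proof}[Proof of Corollary \ref{cor cons}]
By (\ref{eq excess}), $L(K,\hat K)=\tau(\phi(\hat H))\le\cE/\text{mineval}(n\rho)$. The first claim follows from Theorem \ref{thm main}.

Let $v=2$. The likelihood equations express $\hat K_1$ as $n_2^{-1}$ times the partial trace of $(I\otimes\hat K_2^{-1})\hat\Sigma$, and similarly for $\hat K_2$. Hence $\|\hat K\|_{\ell_2}\le\|\hat\Sigma\|_{\ell_2}^2\tau(\hat K^{-1})$. On $\cG$ they also give $1=\tau(\hat K^{-1}\hat\Sigma)\ge\frac78\text{mineval}(\Sigma)\,\tau(\hat K^{-1})$. So $\|\hat K\|_{\ell_2}=O_p(1)$, and therefore $\|e^{-\hat H}\|_{\ell_2}=O_p(1)$. The ratio $(e^{-h}-1)^2/\phi(h)$ is bounded on every half-line $h\ge-M$. Thus
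\[
n^{-1}\|\hat K-K\|_F^2\le\|K\|_{\ell_2}^2\,\tau[(e^{-\hat H}-I)^2]=O_p(1)\,\tau(\phi(\hat H)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor clt}]
Here $m$ and $s$ are of order $\log n$. Write $A:=A_c$. By Theorem \ref{thm gap} and (\ref{eq op}),
\[
\|\hat H\|_\rho^2=O_p(1/T),\quad\|\hat H\|_{\ell_2}^2=O_p(m/T),\quad\|A\|_\rho^2=O(m),\quad\|A\|_{\ell_2}=O(m).
\]
Consequently
\begin{equation}\label{eq clt1}
c^\tp\hat Kc/c^\tp Kc=u^\tp e^{-\hat H}u=1-\tr(\rho A\hat H)+O_p(m/T).
\end{equation}
For fixed symmetric $B$ and $B'$, (\ref{eq dom}) gives
\[
\E\,\ell(BB')^2\le\E\big[\|Bw\|_2^2\|B'w\|_2^2\big]\le\kappa'\|B\|_\rho^2\|B'\|_\rho^2.
\]
Expanding in a $\rho$-orthonormal basis of $\cH$, we obtain $\ell(A\hat H)=O_p(m/T)$, and $|\ell(H^2)|\le O_p(s/\sqrt T)\|H\|_\rho^2$ uniformly over $\cH$. In particular $\tr(\hat\rho\hat H^2)=O_p(1/T)$ and $\tr(\hat\rho A^2)=O_p(m)$.

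The likelihood equation in direction $A$ is $\tr(\hat\rho e^{\hat H/2}Ae^{\hat H/2})=\tau(A)$. With $G:=e^{\hat H/2}-I$, it reads
\[
\ell(A)+2\tr(\hat\rho AG)+\tr(\hat\rho GAG)=0.
\]
With probability tending to one, the last term is at most $C\|A\|_{\ell_2}\tr(\hat\rho\hat H^2)$ in absolute value, and replacing $2G$ by $\hat H$ in the middle term costs at most $C\|\hat H\|_{\ell_2}\{\tr(\hat\rho A^2)\tr(\hat\rho\hat H^2)\}^{1/2}$. Both bounds are $O_p(m/T)$, and so is $\bar x^\tp A\bar x$. Hence $-\tr(\rho A\hat H)=T^{-1}\sum_t\zeta_t+O_p(m/T)$. Combine this with (\ref{eq clt1}) and the Lindeberg--Feller theorem.
\end{proof}

\subsection{The Proofs of Theorems \ref{thm lower} and \ref{thm imposs}}\label{app lower}

\begin{proof}[Proof of Theorem \ref{thm lower}]
We may assume $d:=n_1=n_{\max}$. Let $y_t=\varepsilon_t\otimes f_t$, with independent $\varepsilon_t\sim N(0,\Sigma_1)$ and $f_t\sim N(0,I_{n/d})$. Then $\Sigma=\Sigma_1\otimes I$. Conditioning on $f_t$ and using Minkowski's inequality verifies Assumption \ref{assu} with $\kappa_q$. Divergences between such laws are at most those between the corresponding laws of $\{\varepsilon_t\}$.

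Let $\Sigma$ and $\Sigma'$ lie between $I/2$ and $3I/2$. The sum $L(\Sigma,\tilde K)+L(\Sigma',\tilde K)$ is smallest at $\tilde K=\bar\Sigma:=(\Sigma+\Sigma')/2$. There it equals $-\tau(\log(I-R^2))$, where $R:=\bar\Sigma^{-1/2}(\Sigma-\Sigma')\bar\Sigma^{-1/2}/2$. Thus, for every $\tilde K$,
\begin{equation}\label{eq sep}
L(\Sigma,\tilde K)+L(\Sigma',\tilde K)\ge\tau(R^2)\ge\|\Sigma-\Sigma'\|_F^2/(9n).
\end{equation}

For an absolute $C_0$, at least half of the symmetric $d\times d$ sign matrices have spectral norm at most $C_0\sqrt d$. By Hoeffding's inequality and greedy selection, we can choose $\frac12e^{d^2/16}$ or more of them with pairwise distances $\|B-B'\|_F^2\ge d^2/2$. Let $\Sigma_1=I+\eta B/(C_0\sqrt d)$, where $\eta^2:=c_0\min\{1,d/T\}$ and $c_0$ is small. The pairwise divergences of the samples are at most $CT\eta^2d\le Cc_0d^2$. By Fano's inequality, if $d$ exceeds an absolute $d_0$, every rule for identifying $B$ errs with probability at least $1/4$ for some $B$. For $d\le d_0$ the same holds for the two hypotheses $\Sigma_1=I$ and $\Sigma_1=(1+\eta)I$, by Pinsker's inequality. In both cases (\ref{eq sep}) shows that a loss below a small multiple of $\eta^2$ would identify the hypothesis.
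\end{proof}

\begin{proof}[Proof of Theorem \ref{thm imposs}]
Fix an integer $k>2/\varepsilon$. Let $\nu_0$ and $\nu_1$ put mass $2^{1-k}\binom kj$ at $j/(2k)$, one for the even and the other for the odd $j\in\{0,\dots,k\}$. Their moments of order below $k$ agree. The $k$th derivative of $\log(1+\lambda)$ has constant sign, so we can label them such that $c_1:=\int\log(1+\lambda)\,d(\nu_0-\nu_1)>0$.

Fix a small $\alpha\in(0,1/9)$ and let $J:=\lceil\alpha p\rceil$. For $l=0,1$, independently, let $A_l:=I_p+\sum_{i\le J}\lambda_iu_iu_i^\tp$. Here the $\lambda_i$ have law $\nu_l$, the $u_i$ are uniform on the unit sphere, and all are independent. By the standard bounds on the extreme singular values of a Gaussian matrix, the Gram matrix of the $u_i$ is within $3\sqrt\alpha$ of $I_J$ in spectral norm, with probability tending to one. On that event $I\preceq A_l\preceq2I$ and $|\log\det A_l-\sum_i\log(1+\lambda_i)|\le2J\sqrt\alpha$. For $\alpha$ small enough, the law of large numbers gives, with probability tending to one,
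\begin{equation}\label{eq logdet}
\log\det A_0-\log\det A_1\ge\alpha c_1p/2.
\end{equation}

Let $Q_l$ be the marginal law of $T$ observations from $N(0,A_l)$. Such observations can be written as $z_t+\sum_i\sqrt{\lambda_i}g_{it}u_i$, with independent standard normal $z_t$ and $g_{it}$. Changing the laws of the $\lambda_i$ one at a time shows that the total variation distance between $Q_0$ and $Q_1$ is at most $J$ times its value for $J=1$.

For $J=1$ and given $\lambda$, let $R_\lambda$ be the likelihood ratio with respect to the standard normal law. Under that law, writing $(a)_j$ for the rising factorial and $u,u'$ for independent uniform unit vectors,
\[
\E R_\lambda R_{\lambda'}=\E\{1-\lambda\lambda'(u^\tp u')^2\}^{-T/2}=\sum_{j\ge0}(\lambda\lambda')^j\frac{(1/2)_j}{j!}\frac{(T/2)_j}{(p/2)_j}.
\]
So for $T\le p$,
\[
\E\left(\int R_\lambda\,d(\nu_0-\nu_1)\right)^2\le\sum_{j\ge k}4^{-j}\frac{(T/2)_j}{(p/2)_j}\le\left(\frac{T+2k}p\right)^k.
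\]
The distance between $Q_0$ and $Q_1$ is therefore $O(n^{1-\varepsilon k/2})=o(1)$.

Finally define
\[
\Sigma(A,B):=\frac12\begin{pmatrix}A+B&A-B\\A-B&A+B\end{pmatrix}\oplus I_{n-2p}.
\]
A fixed orthogonal transformation turns this into $A\oplus B\oplus I$. Hence $\vartheta(\Sigma(A,B))=(\log\det A-\log\det B)/(2p)$. Passing to the correlation matrix rescales $A$ and $B$ by the same diagonal matrix, so it leaves this value unchanged. Under the priors $\Sigma(A_0,A_1)$ and $\Sigma(A_1,A_0)$, the laws of the data are at total variation distance $o(1)$. By (\ref{eq logdet}), with probability tending to one, $\vartheta\ge\alpha c_1/4$ under the first and $\vartheta\le-\alpha c_1/4$ under the second. The theorem follows with $c=\alpha c_1/4$.
\end{proof}

\subsection{Auxiliary Lemmas}\label{app aux}

\begin{lemma}[{\citealp[Theorem 8.3]{anthony}}]\label{lem vc}
Suppose that, for each $z$, the function $p(z;\theta)$ is a polynomial of degree at most $D\ge1$ in $\theta\in\mathbb R^l$. Then the sets $\{z:p(z;\theta)>0\}$ have VC dimension at most $2l\log_2(12D)$.
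\end{lemma}

\begin{lemma}[{\citealp[Corollary 5.1]{cck}}]\label{lem max}
Let $\mathcal F$ be a countable class of functions whose subgraphs have VC dimension at most $V$, where $V\ge1$. Suppose $|f|\le M$ and $Pf^2\le\sigma^2\le M^2$ for all $f\in\mathcal F$. Put $w:=V\log(eM/\sigma)/k$. Then, for an absolute constant $C$,
\[
\E\sup_{\mathcal F}|P_kf-Pf|\le C(\sigma\sqrt w+Mw).
\]
\end{lemma}

\begin{lemma}[{\citealp{berbee}, applied successively}]\label{lem berbee}
Let $\{y_t\}$ be strictly stationary, and let $t_1<\dots<t_k$ be at least $b$ apart. On an extension of the probability space there are independent copies $y_1^\circ,\dots,y_k^\circ$ of $y_1$ with $\PP(y_i^\circ\ne y_{t_i})\le\beta(b)$ for each $i$.
\end{lemma}

\end{document}
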